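\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Sharp superposition principle for nonlinear wavepackets without
non-resonance conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
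\maketitle

\begin{abstract}
We consider semilinear dispersive systems on $\R^d$ and $\Z^d$ with two small
parameters: the ratio $\varrho$ of the linear time scale to the nonlinear one,
and the inverse length $\beta$ of the initial wavepackets. Babin and Figotin
proved that non-resonant wavepackets with different group velocities evolve
independently, up to a remainder $O(\varrho\beta^{-1-\epsilon}|\ln\beta|)$,
if $\beta^2\le C\varrho$. When the linear part is any self-adjoint differential
or finite difference operator with constant coefficients, we bound the
remainder by a constant times the sum of $\varrho/\beta$ and the spectral tail
of the data. Resonances and band crossings are unrestricted, $\varrho$ and
$\beta$ are independent, and the estimate is uniform in the positions of the
wavepackets. It holds on every finite interval on which the single wavepacket
solutions are bounded. We extend the estimate to pseudodifferential operators.
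For merely measurable symbols we prove it with an additional factor
$\ln(2+\beta/\varrho)$. Examples show that the order $\varrho/\beta$, the
logarithm in the measurable case, and the exponential dependence of the
constant on time cannot be improved. The proof uses a time-ordered series and a
matrix version of the Stein--Wainger estimate.
\end{abstract}

\section{Introduction}

This paper concerns waves in a homogeneous medium, continuous or discrete,
which obey the equation
\begin{equation}\label{eq}
\partial_\tau U=-\frac{\ii}{\varrho}L(-\ii\nabla)U+F(U),\qquad
U|_{\tau=0}=h_1+\dots+h_{N_h}.
\end{equation}
Here (i) $U(r,\tau)\in\mathbb{C}^J$, with $r\in\R^d$ or $r\in\Z^d$; (ii) the
symbol $L(k)$ is a matrix with real eigenvalues; (iii) $F$ is a translation
invariant nonlinearity, polynomial or entire; (iv) each $h_l$ is a
\emph{wavepacket}, that is, an eigenmode of $L$ modulated by an envelope of
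height of order $1$ and length of order $1/\beta$; (v) $0<\varrho,\beta\le1$.
Let $U_l$ be the solution with the initial value $h_l$ alone. The
\emph{superposition principle} asserts the smallness of the remainder
\[
D=U-(U_1+\dots+U_{N_h}).
\]

Babin and Figotin established this principle for general systems in
\cite[Theorems 2.15, 2.19, 2.25]{BF1}. They showed that, for every
$\epsilon>0$,
\begin{equation}\label{old}
\sup_{0\le\tau\le\tau_*}\|\hat D(\tau)\|_{L^1}\le
C_\epsilon\frac{\varrho}{\beta^{1+\epsilon}}|\ln\beta|
\qquad\text{if}\quad \beta^2\le C\varrho,
\end{equation}
where $\tau_*$ is a time on which the power series of the solution in the data
converges. Their hypotheses are that the group velocities differ, that the
carrier frequencies do not vanish, and that no wavepacket resonates with its
own harmonics. The last hypothesis may be replaced by a condition of complete
degeneracy. They also gave the heuristic which predicts the true order of $D$:
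waves of length $1/\beta$ with relative speed $1/\varrho$ overlap for a time
$\varrho/\beta$.

In \cite{BF3} the same authors made the estimate uniform in the positions of
the wavepackets and admitted certain resonances. The loss $\beta^{-\epsilon}$
and the assumption $\beta^2\le C\varrho$ remain there, although a wider range of
parameters is mentioned in the discussion in \cite{BF2}. The paper \cite{BF3}
also has variants in which some group velocities coincide; we do not consider
these. For particular one-dimensional models with $\varrho=\beta^2$ much more
is known. Following Pierce and Wayne \cite{PW}, the papers
\cite{CSU,CCSU,SUW} describe, by a multiscale ansatz, the small shifts of phase
and envelope caused by a collision in nonlinear wave equations and oscillator
chains. Superposition of semiclassical coherent states on logarithmic time
intervals is studied in \cite{CF}.

We prove the predicted bound for general systems, and we determine what is lost
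when the symbols have no regularity. In the following summary $\kappa$ is the
size of the part of the data which lies in other bands or outside fixed
neighborhoods of the carrier wavevectors. The group velocities are always
assumed to be different.
\begin{itemize}
\item For self-adjoint differential and finite difference operators,
$D=O(\varrho/\beta+\kappa)$ for all $\varrho$ and $\beta$, whatever the
resonances and band crossings (Theorem \ref{thm:local}).
\item For symbols which are regular at the resonant harmonics,
$D=O(\varrho/\beta+\beta^N+\kappa)$, where $N$ is arbitrary for Schwartz
envelopes (Theorem \ref{thm:reg}).
\item For measurable symbols,
$D=O((\varrho/\beta)\ln(2+\beta/\varrho)+\kappa)$ (Theorem \ref{thm:rough}).
Hence \eqref{old} needs neither the non-resonance condition nor the
non-zero frequency condition.
\item The estimates hold with a constant $C\ee^{CT}$ on any interval $[0,T]$
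on which the $U_l$ are bounded. Theorem \ref{thm:opt} shows that they are
optimal. In particular, different group velocities alone do not give the bound
$C\varrho/\beta$ for all the symbols admitted in \cite{BF1}.
\end{itemize}

As in \cite{BF1}, we work with the $L^1$ norm of the Fourier transform and write
the cross terms as oscillatory integrals. The proof in \cite{BF1} differentiates
the terms of the single wavepacket solutions with respect to $k$, and both
non-resonance and the inequality $\beta^2\le C\varrho$ are used to control
these derivatives. We avoid this step. We regard $U_l$ as the solution of a
linear equation whose coefficients contain $U_l$, and we expand it in the usual
time-ordered (Dyson) series. Every cross term then has two distinguished
factors, which are initial data of two different wavepackets. Under a
simultaneous shift of all the time variables the term oscillates with frequency
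$\Omega/\varrho$, where
\[
\Omega=\lambda-\omega^{\alpha}(x)-\omega^{\alpha'}(z-x).
\]
Here $x$ and $z-x$ are the wavevectors of the two factors, $\omega^\alpha$ and
$\omega^{\alpha'}$ are their dispersion relations, and $\lambda$ does not depend
on $x$. The intermediate frequencies cancel, so it does not matter whether they
are resonant. Since the group velocities differ, $\Omega$ is monotone along a
fixed direction. Taking absolute values gives the bound with a logarithm.

To remove the logarithm we use the cancellation between the two sides of the
surface $\Omega=0$. This requires a uniform bound for
$\int\ee^{\ii P(t)}\dd t/t$, where $P$ is a Hermitian matrix polynomial. For
scalar $P$ such a bound is due to Stein and Wainger \cite{SW}. The matrix
version, proved below, is what allows band crossings.

Section 2 contains the definitions, the theorems and some applications.
Section 3 introduces slow amplitudes and reduces the problem to a bound for the
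cross terms. These terms are expanded in Section 4 and estimated in Section 5.
The superposition theorems are proved in Section 6, and their optimality in
Section 7. The matrix oscillatory integral is treated in the Appendix, which is
followed by a list of notations.

\section{Statement of results}

\subsection{Main definitions}

Let $\Gamma=\R^d$ for a PDE and $\Gamma=\R^d/(2\pi\Z)^d$ for a lattice equation.
We normalize the Fourier transform by
$U(r)=\int_\Gamma\ee^{\ii k\cdot r}\hat U(k)\dd k$. The symbol $\|\cdot\|$
denotes the norm in $L^1(\Gamma)$, and $|\cdot|$ denotes Euclidean and operator
norms in finite dimensions. Since $\sup_r|U(r)|\le\|\hat U\|$, all our upper
bounds hold pointwise in $r$. Except in the examples, we work with Fourier
transforms only and omit the hats. The equation becomes
\begin{equation}\label{mild}
U(\tau)=E(\tau)h+\int_0^\tau E(\tau-s)F(U(s))\dd s,
\end{equation}
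where $E(s)$ is multiplication by $E(s,k)=\ee^{-\ii sL(k)/\varrho}$. The
nonlinearity is $F(U)=\sum_{m\ge2}F_m(U,\dots,U)$, where
\[
F_m(Y_1,\dots,Y_m)(k)=\int_{k_1+\dots+k_m=k}
\chi_m(k_1,\dots,k_m)[Y_1(k_1),\dots,Y_m(k_m)]\dd k_1\cdots\dd k_{m-1},
\]
and the susceptibility $\chi_m(k_1,\dots,k_m)$ is an $m$-linear map from
$(\mathbb{C}^J)^m$ to $\mathbb{C}^J$. Solutions are taken in $C([0,T],L^1)$.
Conditions \ref{c:basic} and \ref{c:gv} are assumed throughout.

\begin{condition}[boundedness]\label{c:basic}
For every $k$ we have $L(k)=\sum_{n=1}^J\omega_n(k)\Pi_n(k)$. The $\omega_n$ are
real measurable functions. The $\Pi_n$ are measurable, uniformly bounded
projections, possibly zero, with $\sum_n\Pi_n=I$ and $\Pi_n\Pi_{n'}=0$ for
$n\ne n'$. The $\chi_m$ are measurable and $|\chi_m|\le c_m$, where
$\sum_mc_mX^m<\infty$ for every $X>0$.
\end{condition}

The requirement on $L$ is met by every measurable Hermitian symbol.

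\begin{definition}[carrier]
A \emph{carrier} $\alpha$ consists of a point $k_\alpha\in\Gamma$ and a real
$C^2$ function $\omega^\alpha$, defined near $k_\alpha$, such that
$\omega^\alpha(k)$ is an eigenvalue of $L(k)$. Its \emph{group velocity} is
$v_\alpha=\nabla\omega^\alpha(k_\alpha)$.
\end{definition}

For $l=1,\dots,N_h$ we fix a finite set $\cK_l$ of carriers. In \cite{BF1} this
set has the two elements $(k_{*l},\omega_{n_l})$ and
$(-k_{*l},-\omega_{n_l})$, where $\omega_{n_l}$ is even, so that their group
velocities coincide.

\begin{condition}[group velocity]\label{c:gv}
If $\alpha\in\cK_l$, $\alpha'\in\cK_{l'}$ and $l\ne l'$, then
$v_\alpha\ne v_{\alpha'}$.
\end{condition}

We can therefore fix $\delta\in(0,1/2]$ and $\gamma>0$ with the following
properties. Every $\omega^\alpha$ is $C^2$ on the closed ball
$|k-k_\alpha|\le2\delta$. For every pair $\alpha,\alpha'$ as in Condition
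\ref{c:gv} there is a vector $e$, equal up to sign to a coordinate unit vector,
such that
\begin{equation}\label{trans}
e\cdot\big(\nabla\omega^\alpha(x)-\nabla\omega^{\alpha'}(x')\big)\ge\gamma
\quad\text{for }|x-k_\alpha|\le2\delta,\ |x'-k_{\alpha'}|\le2\delta.
\end{equation}
On the torus we identify these balls with balls in $\R^d$. We also fix $R>0$.

\begin{definition}[wavepacket]\label{d:wp}
A function $h_l\in L^1$ is a \emph{wavepacket} with carriers $\cK_l$, scale
$\beta$ and tail $\kappa\ge0$ if
\[
\Big\|h_l-\sum_{\alpha\in\cK_l}f_\alpha\Big\|\le\kappa,\qquad
L(k)f_\alpha(k)=\omega^\alpha(k)f_\alpha(k),\qquad |f_\alpha|\le g_\alpha,
\]
where $g_\alpha\in W^{1,1}(\Gamma)$ vanishes for $|k-k_\alpha|\ge\delta$ and
\begin{equation}\label{major}
\|g_\alpha\|+\beta\|\nabla g_\alpha\|\le R.
\end{equation}
The wavepacket is \emph{regular of order} $N\ge0$ if, in addition, for
$|\xi|<\delta/\beta$,
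\begin{equation}\label{regular}
f_\alpha(k_\alpha+\beta\xi)=\beta^{-d}\ee^{-\ii\beta\xi\cdot r_\alpha}
a_\alpha(\xi),\qquad
|a_\alpha(\xi)|+|\nabla a_\alpha(\xi)|\le R(1+|\xi|)^{-d-1-N}.
\end{equation}
Here $a_\alpha\in C^1(\R^d)$ vanishes for $|\xi|\ge\delta/\beta$, and the
\emph{position} $r_\alpha\in\R^d$ is arbitrary. All these functions and the
positions may depend on $\beta$ and $\varrho$.
\end{definition}

The basic example is the wave $\Phi(\beta(r-r_*))\ee^{\ii k_*\cdot r}g$, where
$\Phi$ is a Schwartz function and $g$ is an eigenvector of $L(k_*)$ from a band
whose eigenvalue and projection are smooth near $k_*$. A smooth cutoff and
projection to the band show that it is regular of every order, with
$\kappa=O(\beta)$. This tail is $O(\varrho/\beta)$ in the range of \eqref{old}.
If the wave is projected to the band at the outset, then $\kappa=O(\beta^N)$ for
every $N$. If moreover $\hat\Phi$ has compact support, then $\kappa=0$ for small
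$\beta$.

All three superposition theorems have a conclusion of the following form.

\begin{definition}[accuracy]\label{d:acc}
\emph{Superposition holds with accuracy} $\cE=\cE(\varrho,\beta,\kappa)$ for a
class of wavepackets if for every $M>0$ there is a constant $C$ with the
following property. Let $0<\varrho,\beta\le1$, $\kappa\ge0$ and $T>0$, and let
$h_1,\dots,h_{N_h}$ be wavepackets of the class with scale $\beta$ and tail
$\kappa$. Suppose that the solutions $U_l$ with the data $h_l$ exist on $[0,T]$,
that $\|U_l(\tau)\|\le M$ there, and that $C\ee^{CT}\cE\le1$. Then the solution
$U$ with the data $\sum_lh_l$ exists on $[0,T]$, and
\[
\sup_{0\le\tau\le T}\Big\|U(\tau)-\sum_{l=1}^{N_h}U_l(\tau)\Big\|
\le C\ee^{CT}\cE .
\]
\end{definition}

Here and below, constants $C$ may depend on $L$, the carriers, $\delta$,
$\gamma$, $R$, $N$, $M$, the sequence $(c_m)$, and the constants in Condition
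\ref{c:reg} when it is assumed. They do not depend on $\varrho$, $\beta$,
$\kappa$, $T$ or the positions. The susceptibilities may depend on $\varrho$ and
$\beta$, provided that the $c_m$ do not.

For bounded data the hypothesis on the $U_l$ always holds on an interval
$[0,\tau_*]$ independent of $\varrho$ and $\beta$, by the contraction principle.
If it holds for all times, the remainder is $O(\cE^{1/2})$ up to a time of order
$\ln(1/\cE)$.

\subsection{Main statement and examples for lattice equations and PDE}

\begin{definition}[local system]
The system is \emph{local} if $L(k)$ is Hermitian, its entries are polynomials
(for a PDE) or trigonometric polynomials (for a lattice equation), and each
$\chi_m$ is Lipschitz with constant $c_m$.
\end{definition}

\begin{theorem}[sharp superposition principle]\label{thm:local}
For a local system and regular wavepackets of order $0$, superposition holds
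with accuracy
\[
\cE=\frac{\varrho}{\beta}+\kappa .
\]
\end{theorem}

\paragraph{Example 1: Fermi--Pasta--Ulam chain.}
The system
\begin{gather*}
\partial_\tau x_n=\varrho^{-1}(y_n-y_{n-1}),\\
\partial_\tau y_n=\varrho^{-1}(x_{n+1}-x_n)+\alpha_2(x_{n+1}-x_n)^2
+\alpha_3(x_{n+1}-x_n)^3
\end{gather*}
is local, with eigenvalues $\pm2\sin(k/2)$. Take the carriers
$(\pm k_l,\,2\vartheta_l\sin(k/2))$, where $0<k_l<\pi$ and $\vartheta_l=\pm1$.
Their group velocity is $\vartheta_l\cos(k_l/2)$, so Theorem \ref{thm:local}
applies whenever the pairs $(k_l,\vartheta_l)$ are distinct. This includes the
case $\alpha_2\ne0$, in which the zeroth harmonic is resonant and lies at a band
crossing, so that Condition 2.13 of \cite{BF1} fails.

\paragraph{Example 2: sine-Gordon equation.}
In $u_{tt}=u_{rr}-\sin u$ put $(u,u_t,u_r)=\varrho^{1/2}U$ and $\tau=\varrho t$.
The result is a local system with eigenvalues $0$ and $\pm(1+k^2)^{1/2}$, and
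with $c_m=1/m!$. For $\varrho=\beta^2$ and Schwartz envelopes the remainder is
$O(\beta)$, in place of $O(\beta^{1-\epsilon})$ in \cite[Theorem 2.21]{BF1}.
This agrees with the results of \cite{CSU,CCSU} for the cubic Klein--Gordon
equation.

\paragraph{Example 3: Schr\"odinger and hyperbolic systems.}
Nonlinear Schr\"odinger equations, written as systems for $(z,\bar z)$, and
symmetric hyperbolic systems with constant coefficients are local in every
dimension if the nonlinearity is a polynomial in the unknowns. The symbol may
have conical or more degenerate crossings, and resonant harmonics may fall on
them.

\subsection{Generalizations}

For other symbols, regularity is needed only at the harmonics which a single
wavepacket can excite. We give $\Gamma\times\R$ the Euclidean metric and put
\[
\mathcal C=\{(k,\omega_n(k)):k\in\Gamma,\ 1\le n\le J\}.
\]

\begin{condition}[regularity at resonant harmonics]\label{c:reg}
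There are a number $\delta_1\in(0,1]$, an integer $j_0$, and sets
$S_l\subset\Gamma\times\R$ containing the points
$(k_\alpha,\omega^\alpha(k_\alpha))$, $\alpha\in\cK_l$, for which (a)--(c) hold.
We write $S_l'$ for the projection of $S_l$ to $\Gamma$, and $G_l$ for the open
$\delta_1$-neighborhood of $S_l'$.
\begin{enumerate}
\item[(a)] If $\chi_m\not\equiv0$, then a sum of $m$ points of $S_l$ either
belongs to $S_l$ or has distance at least $\delta_1$ from $\mathcal C$.
\item[(b)] On every ball of radius $\delta_1$ with center in $S_l'$ we have
$L=\Xi H\Xi^{-1}$, where $H$ is smooth and Hermitian. The functions
$\Xi^{\pm1}$, $\nabla\Xi^{\pm1}$ and $\nabla^jH$, for each $j\ge j_0$, have
bounds independent of the ball.
\item[(c)] We have $|\nabla\chi_m|\le c_m$ on the set where $k_1,\dots,k_m$ and
their sum belong to the same $G_l$. On every product
$G_{l_1}\times\dots\times G_{l_m}$ the derivatives
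$(\nabla_{k_i}-\nabla_{k_j})\chi_m$ exist and are bounded by $c_m$.
\end{enumerate}
\end{condition}

\begin{theorem}[superposition for pseudodifferential operators]\label{thm:reg}
Under Condition \ref{c:reg}, superposition holds for regular wavepackets of
order $N\ge1$ with accuracy
\[
\cE=\frac{\varrho}{\beta}+\beta^N+\kappa .
\]
\end{theorem}

Suppose that $L$ is smooth and Hermitian, with bounded derivatives of all high
orders, and that the $\chi_m$ are $C^1$ with $|\nabla\chi_m|\le c_m/2$. Then we
may take $S_l=\Gamma\times\R$, and nothing is assumed about resonances.

In the generic case of \cite[Definition 2.14]{BF1} we take
$S_l=\{\pm(k_{*l},\omega_{n_l}(k_{*l}))\}$ and a small $\delta_1$. On the null
set of band crossings we may redefine $L$ to be diagonal. Since the $\omega_n$
are continuous, (a) follows from the non-resonance Condition 2.13 of
\cite{BF1}. Property (b) and the first part of (c) hold because the centers are
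not crossing points. The second part of (c) is the derivative bound which the
integration by parts in \cite[Section 5.4]{BF1} also uses; it is automatic
unless a combination of the centers falls on a crossing point. In this setting,
for Schwartz envelopes, Theorem \ref{thm:reg} replaces the right side of
\eqref{old} by $C\varrho/\beta$.

The last theorem needs no regularity.

\begin{theorem}[superposition for measurable symbols]\label{thm:rough}
Under Conditions \ref{c:basic} and \ref{c:gv} alone, superposition holds for all
wavepackets with accuracy
\[
\cE=\frac{\varrho}{\beta}\ln\Big(2+\frac{\beta}{\varrho}\Big)+\kappa .
\]
\end{theorem}

A cutoff at distance $\beta^{1-\epsilon}$ from the centers shows that a
wavepacket in the sense of \cite[Definition 2.9]{BF1} satisfies Definition
\ref{d:wp} with scale $\beta^{1+\epsilon}$, tail $O(\beta)$ and
$g_\alpha=|f_\alpha|$. Thus Theorem \ref{thm:rough} contains \eqref{old}, and it
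removes Conditions 2.11, 2.13 and 2.23 of \cite{BF1}, together with the
smoothness of the susceptibilities.

\subsection{Optimality}

\begin{theorem}[lower bounds]\label{thm:opt}
In each of the following cases there are two wavepackets satisfying Condition
\ref{c:gv}, and constants $c,\beta_0>0$, such that the stated property holds for
$0<\varrho\le\beta\le\beta_0$. Except in (iv), the wavepackets are regular of
every order. In (ii)--(v) we have $\kappa=0$, and the $U_l$ are uniformly
bounded on $[0,1]$.
\begin{enumerate}
\item[(i)] There is a local system for which, given any $\kappa\in[0,1]$, we
have $\|U_l(\tau)\|\le2$ for all $\tau\ge0$, and
$\|D(T)\|\ge c\,\ee^{T}(\varrho/\beta+\kappa)$ for all $T\ge1$.
\item[(ii)] For the cubic nonlinear Schr\"odinger equation in any dimension,
$c\varrho/\beta\le\|D(1)\|\le c^{-1}\varrho/\beta$.
\item[(iii)] There is a system satisfying Condition \ref{c:reg} for which
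$\|D(1)\|/\varrho\to\infty$ as $\varrho\to0$ with $\beta$ fixed.
\item[(iv)] There is a local system for which
$\|D(1)\|\ge c(\varrho/\beta)\ln(\beta/\varrho)$ whenever $\varrho/\beta\le c$.
\item[(v)] The lower bound in (iv) holds for a system with
$L(k)=\mathrm{diag}(k,-k)$ and a bounded quadratic susceptibility which is
smooth except where one of its arguments equals the crossing point $0$.
\end{enumerate}
\end{theorem}

By (i) and (ii), Theorem \ref{thm:local} is sharp, and superposition can break
down at a time of order $\ln(\beta/\varrho)$. By (iii), the term $\beta^N$ cannot
be deleted from Theorem \ref{thm:reg}. By (iv) and (v), the logarithm in Theorem
\ref{thm:rough} is necessary even if the system is local, and even if the data
are regular.

\section{Reduced evolution equation}

In Sections 3--6 the $U_l$ are as in Definition \ref{d:acc}. From now on we
write $\eta=\varrho/\beta$.

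By Condition \ref{c:basic}, the group $E(s)$ is uniformly bounded and strongly
continuous on $L^1$. Young's inequality gives
\begin{equation}\label{young}
\|F_m(Y_1,\dots,Y_m)\|\le c_m\|Y_1\|\cdots\|Y_m\|.
\end{equation}
Hence $F$ is Lipschitz on bounded sets, and \eqref{mild} has a unique solution,
which continues as long as its norm is bounded. We introduce the \emph{slow
amplitudes}
\[
u_{l,n}(k,s)=\ee^{\ii s\omega_n(k)/\varrho}\,\Pi_n(k)U_l(k,s).
\]
They belong to $C^1([0,T],L^1)$ and satisfy the reduced equation
\begin{equation}\label{reduced}
\partial_su_{l,n}=\ee^{\ii s\omega_n/\varrho}\,\Pi_nF(U_l(s)).
\end{equation}
Therefore
\begin{equation}\label{slow}
\sum_{n=1}^J\big(\|u_{l,n}(s)\|+\|\partial_su_{l,n}(s)\|\big)\le M_1,
\qquad0\le s\le T,
\end{equation}
with a constant $M_1\ge1$ independent of $\varrho$, $\beta$ and $T$. We use
representatives which are absolutely continuous in $s$ for almost every $k$.

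The cross terms are collected in
\begin{equation}\label{Z}
Z(\tau)=\sum_{m\ge2}\ \sum_{l_1,\dots,l_m\text{ not all equal}}\
\int_0^\tau E(\tau-s)F_m\big(U_{l_1}(s),\dots,U_{l_m}(s)\big)\dd s .
\end{equation}

\begin{lemma}[stability]\label{l:stab}
Let $Z_*=\sup_{[0,T]}\|Z\|$. There is a constant $C$ such that, if
$\ee^{CT}Z_*\le1$, then $U$ exists on $[0,T]$ and
$\sup_{[0,T]}\|D\|\le\ee^{CT}Z_*$.
\end{lemma}

\begin{proof}
With $W=\sum_lU_l$, we have
\[
D(\tau)=Z(\tau)+\int_0^\tau E(\tau-s)\,[F(W+D)-F(W)](s)\dd s .
\]
As long as $\|D\|\le2$, the integrand has norm at most $C\|D(s)\|$, and
Gronwall's inequality gives $\|D(\tau)\|\le\ee^{C\tau}Z_*\le1$. Thus $\|D\|$
never reaches $2$, and the solution continues to the time $T$.
\end{proof}

The next lemma is needed only for Theorem \ref{thm:reg}. Under Condition
\ref{c:reg} we fix Lipschitz cutoffs $\Psi_l:\Gamma\to[0,1]$ such that
\begin{equation}\label{cut}
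\Psi_l(k)=1\ \text{ if }\dist(k,S_l')\le\delta_1/4,\qquad
\Psi_l(k)=0\ \text{ if }\dist(k,S_l')\ge\delta_1/2 .
\end{equation}

\begin{lemma}[concentration at resonant harmonics]\label{l:conc}
If Condition \ref{c:reg} holds and $h_l$ is regular of order $N\ge1$, then
\[
\sup_{0\le\tau\le T}\|(1-\Psi_l)U_l(\tau)\|
\le C\ee^{CT}(\varrho+\beta^N+\kappa).
\]
\end{lemma}

\begin{proof}
Put
\[
d_n(k)=\min\{\delta_1,\dist((k,\omega_n(k)),S_l)\},\qquad
X(\tau)=\sum_n\|d_n^Nu_{l,n}(\tau)\|.
\]
Where $\Psi_l\ne1$ we have $d_n\ge\delta_1/4$, so it suffices to estimate $X$.
If $\Pi_n(k)f_\alpha(k)\ne0$, then $\omega_n(k)=\omega^\alpha(k)$, and so
$d_n(k)\le C|k-k_\alpha|$. By \eqref{regular},
$X(0)\le C(\beta^N+\kappa)$.

By \eqref{reduced}, the increment $u_{l,n}(k,\tau)-u_{l,n}(k,0)$ is obtained from
\begin{equation}\label{incr}
\Pi_n(k)\,\chi_m(k_1,\dots,k_m)\int_0^\tau\ee^{\ii s\phi/\varrho}
\bigotimes_{j=1}^mu_{l,n_j}(k_j,s)\dd s,\qquad
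\phi=\omega_n(k)-\sum_j\omega_{n_j}(k_j),
\end{equation}
by integrating over $k_1+\dots+k_m=k$ and summing over $m$ and $n_1,\dots,n_m$.
Let $\Sigma=\sum_jd_{n_j}(k_j)$. We claim that, if $\chi_m\not\equiv0$, then
\begin{equation}\label{subadd}
d_n(k)\le\Sigma+|\phi| .
\end{equation}
We may suppose that the right side is less than $\delta_1$. Choose points of
$S_l$ which are almost nearest to the points $(k_j,\omega_{n_j}(k_j))$. The
distance from their sum to the point $(k,\omega_n(k))\in\mathcal C$ exceeds
$\Sigma+|\phi|$ by an arbitrarily small amount at most. By (a) the sum lies in
$S_l$, which proves \eqref{subadd}.

In the region $|\phi|\le\Sigma$ we have
$d_n(k)^N\le(2m)^N\sum_jd_{n_j}(k_j)^N$. This region contributes to $X(\tau)$ at
most
\[
C\sum_mc_m(2m)^Nm\,M_1^{m-1}\int_0^\tau X(s)\dd s .
\]
In the region $|\phi|>\Sigma$ we have $d_n(k)^N\le d_n(k)\le2|\phi|$.
Integration by parts in \eqref{incr} gives a factor $\varrho/|\phi|$. By
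\eqref{slow}, this region contributes at most
$C\varrho\sum_mc_m(2+mT)M_1^m$. Consequently
\[
X(\tau)\le C\big(\beta^N+\kappa+(1+T)\varrho\big)+C\int_0^\tau X(s)\dd s,
\]
and Gronwall's inequality completes the proof.
\end{proof}

\section{Time-ordered operator series}

In this section $\Psi_l$ is either the cutoff \eqref{cut} or the constant $1$,
and
\[
\zeta=\max_l\sup_{0\le\tau\le T}\|(1-\Psi_l)U_l(\tau)\|.
\]

\subsection{Expansion of a single wavepacket solution}

We define linear operators on $L^1$ by
\[
A_{l,m}(s)Y=F_m\big(\Psi_lY,\Psi_lU_l(s),\dots,\Psi_lU_l(s)\big).
\]
Their norms do not exceed $c_mM^{m-1}$. Let $V_l$ solve the linear equation
\begin{equation}\label{V}
V_l(\tau)=E(\tau)\sum_{\alpha\in\cK_l}f_\alpha
+\int_0^\tau E(\tau-s)\sum_mA_{l,m}(s)V_l(s)\dd s .
\end{equation}
Iteration represents $V_l(s)$ as the sum of the \emph{chains}
\begin{equation}\label{chain}
\int\limits_{0<\theta_1<\dots<\theta_p<s}
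E(\theta_1)A_{l,m_1}(s-\theta_1)E(\theta_2-\theta_1)\cdots
A_{l,m_p}(s-\theta_p)E(s-\theta_p)f_\alpha\dd\theta
\end{equation}
over $\alpha\in\cK_l$, $p\ge0$ and $m_1,\dots,m_p\ge2$. We call the $\theta_i$
\emph{delays} and set $\theta_0=0$. For $p=0$ the chain is $E(s)f_\alpha$. The
domain of integration has volume $s^p/p!$, so the series converges absolutely on
the whole interval $[0,T]$.

\begin{lemma}\label{l:V}
On $[0,T]$ we have $\|V_l\|\le C\ee^{CT}$ and
$\|V_l-U_l\|\le C\ee^{CT}(\zeta+\kappa)$.
\end{lemma}

\begin{proof}
The function $\sum_mA_{l,m}(s)U_l(s)=F(\Psi_lU_l(s))$ differs from $F(U_l(s))$ by
at most $C\zeta$ in norm. Hence $U_l$ satisfies \eqref{V} with an error of norm
at most $C(\kappa+T\zeta)$. Both bounds follow from Gronwall's inequality.
\end{proof}

\subsection{Expansion of the cross terms}

Consider a term of \eqref{Z}. After permuting the arguments of its
susceptibility, we may assume that $l_1\ne l_2$. We replace the term by
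\begin{equation}\label{repl}
\int_0^\tau E(\tau-s)F_m\big(\Psi_{l_1}V_{l_1},\Psi_{l_2}V_{l_2},
\Psi_{l_3}U_{l_3},\dots,\Psi_{l_m}U_{l_m}\big)(s)\dd s .
\end{equation}
There are at most $N_h^m$ terms of degree $m$. Changing one argument at a time
and using \eqref{young} and Lemma \ref{l:V}, we see that all these replacements
together change $Z$ by at most $C\ee^{CT}(\zeta+\kappa)$.

In \eqref{repl} we substitute one chain for $V_{l_1}$ and one chain for
$V_{l_2}$, and we call the result $I(\tau)$. Primes mark the quantities which
belong to the second chain. Besides $f_\alpha$ and $f_{\alpha'}$, the term $I$
contains
\[
\nu=(m-2)+\sum_{i=1}^p(m_i-1)+\sum_{i=1}^{p'}(m_i'-1)
\]
factors $U_l$, which we call \emph{side waves}. Note that $p+p'\le\nu$. We put
\[
\fc=c_m\prod_{i=1}^pc_{m_i}\prod_{i=1}^{p'}c_{m_i'},\qquad
\bar\theta=\max\{\theta_p,\theta'_{p'}\}.
\]

The $j$-th side wave is $U_{l(j)}(q_j,s-\vartheta_j)$, where $q_j$ is its
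wavevector and $\vartheta_j$ is either $0$ or one of the delays. We write it as
\[
\sum_{n_j=1}^J\ee^{-\ii s\omega_{n_j}(q_j)/\varrho}\,b_j(s),\qquad
b_j(s)=\ee^{\ii\vartheta_j\omega_{n_j}(q_j)/\varrho}\,
u_{l(j),n_j}(q_j,s-\vartheta_j).
\]
Let $x$ and $z-x$ be the wavevectors of $f_\alpha$ and $f_{\alpha'}$. The output
wavevector is then $k=z+\sum_jq_j$. For an output band $n$ we set
\[
\lambda=\omega_n(k)-\sum_{j=1}^\nu\omega_{n_j}(q_j).
\]
This number does not depend on $x$.

We now write out the kernel of $I$. Let $\vec q_i$ and $\vec b_i$ list the
wavevectors and the amplitudes of the side waves in $A_{l_1,m_i}$. Let $\vec q_0$
and $\vec b_0$ list those in the outer operator $F_m$. Put $x_{p+1}=x$, and let
$x_i$ be $x_{i+1}$ plus the sum of the entries of $\vec q_i$. Define
\begin{align*}
y_{p+1}&=E(s-\theta_p,x)f_\alpha(x),\\
y_i&=E(\theta_i-\theta_{i-1},x_i)\,\chi_{m_i}(x_{i+1},\vec q_i)
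[y_{i+1},\vec b_i],\qquad i=p,\dots,1 .
\end{align*}
Define $x_i'$ and $y_i'$ in the same way, starting from $x'_{p'+1}=z-x$.
Regarding $b_1,\dots,b_\nu$ as free vectors, we obtain a $\nu$-linear map
\begin{equation}\label{N}
\cN_s(x,z)[b_1,\dots,b_\nu]=\Psi\,\ee^{\ii s\lambda/\varrho}\,
\chi_m(x_1,x_1',\vec q_0)[y_1,y_1',\vec b_0].
\end{equation}
Here $\Psi$ is the product of all the numbers $\Psi_{l_1}(x_i)$,
$\Psi_{l_2}(x_i')$ and $\Psi_{l(j)}(q_j)$. By Fubini's theorem,
\begin{equation}\label{Irep}
I(k,\tau)=\sum_{n,n_1,\dots,n_\nu}\ee^{-\ii\tau\omega_n(k)/\varrho}\Pi_n(k)
\int\!\!\int_{\bar\theta}^\tau\cN_s(x,z)[b_1(s),\dots,b_\nu(s)]
\dd s\dd x\dd q\dd\theta\dd\theta' .
\end{equation}
The delays in each chain are ordered and lie in $(0,\tau)$.

The map $\cN_s$ depends on $s$ only through $\ee^{\ii s\lambda/\varrho}$ and the
two propagators which act on the eigenvectors $f_\alpha$ and $f_{\alpha'}$.
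This gives the identity on which the proof rests:
\begin{equation}\label{key}
\cN_s=\ee^{\ii(s-\bar\theta)\Omega/\varrho}\cN_{\bar\theta},\qquad
\Omega=\lambda-\omega^\alpha(x)-\omega^{\alpha'}(z-x).
\end{equation}
We also have
\begin{equation}\label{Nbound}
|\cN_s(x,z)|\le C^{\nu+1}\fc\,|f_\alpha(x)|\,|f_{\alpha'}(z-x)| .
\end{equation}
We define the \emph{collision integral} of the term $I$ by
\begin{equation}\label{J}
\cJ=\sup\int\Big|\int\!\!\int_{\bar\theta}^{\sigma}\cN_s(x,z)\dd s\dd x\Big|\dd z,
\end{equation}
where the supremum is taken over the band indices, the side wavevectors, the
delays and $\sigma\in[\bar\theta,T]$.

\begin{lemma}[summation]\label{l:sum}
Suppose that $\cJ\le(1+T)C_1^{\nu+1}\fc\,\cE_0$ for every term $I$, with the same
$C_1$ and $\cE_0$. Then
\[
\sup_{0\le\tau\le T}\|Z(\tau)\|\le C\ee^{CT}(\cE_0+\zeta+\kappa).
\]
\end{lemma}

\begin{proof}
In \eqref{Irep} we integrate by parts in $s$, using the primitive of $\cN_s$
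which vanishes at $\bar\theta$. We get one boundary term at $s=\tau$, and $\nu$
integrals, in each of which one $b_j$ is differentiated. For fixed $q$,
integration in $k$ is the same as integration in $z$. The $b_j$ depend neither on
$x$ nor on $z$, so the integrals in these two variables are bounded by means of
\eqref{J}. We then integrate in $q$ at fixed times, using \eqref{slow}, and
finally over the delays. This gives
\[
\|I(\tau)\|\le C\,\frac{T^{p+p'}}{p!\,p'!}\,(1+\nu T)M_1^\nu\cJ .
\]
Put $X=2C_1M_1$. Since $1+\nu T\le2^\nu(1+T)$, the sum of these bounds over all
terms is at most
\[
C(1+T)^2\cE_0\Big(\sum_mc_mN_h^mX^{m-2}\Big)
\exp\Big(2T\sum_mc_mX^{m-1}\Big)\le C\ee^{CT}\cE_0 .
\]
It remains to add the error made in passing to \eqref{repl}.
\end{proof}

\section{Estimates of oscillatory integrals}

We fix a term $I$ and the parameters in the supremum \eqref{J}. With $e$ as in
\eqref{trans}, we write $x=x^\perp+te$, where $x^\perp\perp e$. For $d=1$ the
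variable $x^\perp$ is absent. For fixed $x^\perp$ and $z$ we regard $\Omega$ and
$\cN_s$ as functions of $t$. On the interval where $|x-k_\alpha|\le2\delta$ and
$|z-x-k_{\alpha'}|\le2\delta$ we have
\begin{equation}\label{mono}
\Omega'(t)\le-\gamma,\qquad|\Omega''(t)|\le C .
\end{equation}

\subsection{The estimate without cancellation}

\begin{lemma}\label{l:rough}
For all wavepackets, $\cJ\le(1+T)C^{\nu+1}\fc\,\eta\ln(2+1/\eta)$.
\end{lemma}

\begin{proof}
Let $G=g_\alpha(x)g_{\alpha'}(z-x)$. By \eqref{key} and \eqref{Nbound},
\[
\Big|\int_{\bar\theta}^\sigma\cN_s\dd s\Big|
\le(2+T)C^{\nu+1}\fc\,\min\{1,\varrho/|\Omega|\}\,G .
\]
Let $t_0$ minimize $|\Omega|$ on the interval where \eqref{mono} holds. Then
$|\Omega(t)|\ge\gamma|t-t_0|$ on the support of $G$. We split the line at
$|t-t_0|=\beta$ and use $\sup_tG\le\int|\partial_tG|\dd t$. For almost all
$x^\perp$ and $z$ we obtain
\[
\int\min\{1,\varrho/|\Omega|\}\,G\dd t\le
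C\eta\int G\dd t+C\varrho\ln(2+1/\eta)\int|\partial_tG|\dd t .
\]
By \eqref{major}, the integrals of $G$ and $|\partial_tG|$ over all $x$ and $z$
are at most $R^2$ and $2R^2/\beta$ respectively. The lemma follows.
\end{proof}

\subsection{The estimate with cancellation}

The following proposition is proved in the Appendix. It matters that its
constant grows only polynomially with the size of the matrix.

\begin{proposition}[matrix Stein--Wainger estimate]\label{p:SW}
Let $P(t)$ be a $J_0\times J_0$ matrix which is Hermitian for real $t$. Suppose
that its entries are all polynomials, or all trigonometric polynomials, of
degree at most $K$, where $K\ge1$. Then, for every $c\in\R$ and
$0<t_-<t_+\le1$,
\[
\Big|\int_{t_-<|t|<t_+}\ee^{\ii(P(t)+ct)}\frac{\dd t}{t}\Big|\le C_*(KJ_0)^6,
\]
where $C_*$ is an absolute constant.
\end{proposition}

\begin{lemma}\label{l:sharp}
Let the wavepackets be regular, and assume one of the following:
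\begin{enumerate}
\item[(A)] the system is local and $\Psi_l\equiv1$;
\item[(B)] Condition \ref{c:reg} holds, $\Psi_l$ is the cutoff \eqref{cut}, and
$\varrho\ge\beta^K$ for a fixed integer $K\ge\max\{j_0,2\}$.
\end{enumerate}
Then $\cJ\le(1+T)C^{\nu+1}\fc\,\eta$.
\end{lemma}

\begin{proof}
In case (A) we set $\delta_1=1$, $\Xi=I$ and $H=L$, and we let $K\ge1$ bound the
degree of $L$. In both cases let $\ell=\beta\min\{\delta,\delta_1\}/20$.

\emph{Step 1: localization.} We apply to $f_\alpha$ a smooth partition of unity
formed by translates of one function supported in a ball of radius $\ell$. By
\eqref{regular}, this represents $f_\alpha$ as a linear combination of functions
\begin{equation}\label{atom}
\ee^{-\ii r_\alpha\cdot(k-k_\alpha)}a(k),\qquad
|a|+\beta|\nabla a|\le\beta^{-d},
\end{equation}
each supported in a ball of radius $\ell$. The sum of the absolute values of the
coefficients is at most $C$. Each of these functions is $f_\alpha$ times a scalar
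function, so \eqref{key} remains valid for it. Since $\cN_s$ is bilinear in
$f_\alpha$ and $f_{\alpha'}$, we may assume that both have the form
\eqref{atom}. The relevant pairs $(x^\perp,z)$ then form a set of measure at most
$C\beta^{2d-1}$. It therefore suffices to prove, for fixed $x^\perp$ and $z$,
that
\begin{equation}\label{line}
\Big|\int\!\!\int_{\bar\theta}^\sigma\cN_s(t)\dd s\dd t\Big|
\le(1+T)C^{\nu+1}\fc\,\beta^{-2d}\varrho .
\end{equation}

We may suppose that $\cN_{\bar\theta}(t_1)\ne0$ for some $t_1$. The integrand
then vanishes for $|t-t_1|>2\ell$, and \eqref{mono} holds on the interval
$\Delta=[t_1-8\ell,t_1+8\ell]$. In case (B) all the cutoffs in $\Psi$ are
non-zero at $t_1$. Since $8\ell<\delta_1/2$, for $t\in\Delta$ each $x_i$ stays in
one ball of radius $\delta_1$ with center in $S'_{l_1}$. Likewise each $x_i'$
stays in one such ball with center in $S'_{l_2}$, and $q_j\in G_{l(j)}$. Hence
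parts (b) and (c) of Condition \ref{c:reg} apply on $\Delta$ to all the factors
of \eqref{N}. For the outer susceptibility we use the second part of (c), which
is possible because $x_1+x_1'$ does not depend on $t$.

\emph{Step 2: separation of the oscillating factors.} Fix
$s\in[\bar\theta,T]$. Formula \eqref{N} contains $p+p'+2$ propagators. On
$\Delta$ they have the form
\[
\Xi_i(t)\,\ee^{-\ii s_iH_i(t)/\varrho}\,\Xi_i(t)^{-1},\qquad
s_i\ge0,\qquad\sum_is_i=2s\le2T,
\]
where $H_i$ and $\Xi_i$ are restrictions of $H$ and $\Xi$ to lines parallel to
$e$. The Kronecker product of the exponentials is $\ee^{\ii\cH(t)}$, where
\[
\cH(t)=-\frac1\varrho\sum_is_i\,I\otimes\dots\otimes H_i(t)\otimes\dots\otimes I
\]
is a Hermitian matrix of size $J_0=J^{p+p'+2}\le J^{\nu+2}$.

We expand each exponential in the $J^2$ matrix units. A product of entries, one
from each exponential, is an entry of $\ee^{\ii\cH}$. The two position factors in
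\eqref{atom} give $\ee^{\ii ct}$, with $c=e\cdot(r_{\alpha'}-r_\alpha)$, times a
constant of modulus one. Thus
\begin{equation}\label{fact}
\cN_s(t)=\sum_{\mu,\mu'=1}^{J_0}B_{\mu\mu'}(t)\,
\big[\ee^{\ii(\cH(t)+ct)}\big]_{\mu\mu'} .
\end{equation}
Each $B_{\mu\mu'}$ is a composition of at most $C(\nu+1)$ factors. They are the
cutoffs, the matrix units, the matrices $\Xi_i^{\pm1}$, the susceptibilities, the
two amplitudes from \eqref{atom}, and a constant of modulus one. By Step 1 and
the product rule, on $\Delta$ we have
\begin{equation}\label{B}
\sum_{\mu,\mu'}\big(\sup|B_{\mu\mu'}|+\beta\Lip B_{\mu\mu'}\big)
\le B_*:=C^{\nu+1}\fc\,\beta^{-2d}.
\end{equation}
In particular $|\cN_s|\le B_*$.

\emph{Step 3: the singular integral.} By \eqref{key},
\begin{equation}\label{prim}
\int_{\bar\theta}^\sigma\cN_s\dd s
=\frac{\varrho}{\ii\Omega}\,(\cN_\sigma-\cN_{\bar\theta})
\qquad\text{where }\Omega\ne0 .
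\end{equation}
If $\Omega$ has no zero with $|t-t_1|\le3\ell$, then $|\Omega|\ge\gamma\ell$ on
the support of the integrand, and \eqref{line} follows from \eqref{prim}.
Otherwise we move the origin of $t$ to the zero. The support then lies in
$[-5\ell,5\ell]\subset\Delta$. The region $|t|\le\varrho$ contributes at most
$2\varrho TB_*$ to \eqref{line}. By \eqref{prim}, it remains to show that, if
$\varrho<5\ell$, then
\begin{equation}\label{rest}
\Big|\int_{\varrho<|t|<5\ell}\frac{\cN_s(t)}{\Omega(t)}\dd t\Big|
\le(1+T)C^{\nu+1}B_*\qquad\text{for }s=\bar\theta,\ \sigma .
\end{equation}

By \eqref{mono}, for $0<|t|\le5\ell$,
\[
\Big|\frac{B_{\mu\mu'}(t)}{\Omega(t)}-\frac{B_{\mu\mu'}(0)}{\Omega'(0)\,t}\Big|
\le C\big(\sup|B_{\mu\mu'}|+\Lip B_{\mu\mu'}\big).
\]
Since $\ell\le\beta\le1$, it follows from \eqref{fact} and \eqref{B} that the
left side of \eqref{rest} is at most
\begin{equation}\label{last}
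CB_*\Big(1+\Big|\int_{\varrho<|t|<5\ell}
\ee^{\ii(\cH(t)+ct)}\frac{\dd t}{t}\Big|\Big).
\end{equation}
In case (A), the matrix $\cH$ is a polynomial or a trigonometric polynomial of
degree at most $K$, because $e$ is a coordinate direction. Proposition
\ref{p:SW} bounds the integral in \eqref{last} by
$C_*(KJ^{\nu+2})^6\le C^{\nu+1}$.

In case (B), let $P$ be the Taylor polynomial of $\cH$ at $0$ of degree $K-1$.
Both $P$ and $\cH$ are Hermitian, so
\[
|\ee^{\ii\cH(t)}-\ee^{\ii P(t)}|\le|\cH(t)-P(t)|\le CT|t|^K/\varrho .
\]
Replacing $\cH$ by $P$ changes the integral by at most
$CT\beta^K/\varrho\le CT$, and Proposition \ref{p:SW} applies to $P$. This proves
\eqref{rest} in both cases.
\end{proof}

\section{Proof of the superposition theorems}

By Lemma \ref{l:stab}, it suffices in each case to prove that
$\sup_{[0,T]}\|Z\|\le C\ee^{CT}\cE$.

\begin{proof}[Proof of Theorem \ref{thm:local}]
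Take $\Psi_l\equiv1$, so that $\zeta=0$. By case (A) of Lemma \ref{l:sharp},
Lemma \ref{l:sum} applies with $\cE_0=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Again take $\Psi_l\equiv1$. By Lemma \ref{l:rough}, Lemma \ref{l:sum} applies
with $\cE_0=\eta\ln(2+1/\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Fix an integer $K\ge\max\{j_0,2N+1\}$. Suppose first that $\varrho\ge\beta^K$,
and take the cutoffs \eqref{cut}. Lemma \ref{l:conc} gives
$\zeta\le C\ee^{CT}(\eta+\beta^N+\kappa)$. By case (B) of Lemma \ref{l:sharp},
Lemma \ref{l:sum} applies with $\cE_0=\eta$, and we get the required bound.

If $\varrho<\beta^K$, then $\eta<\beta^{2N}$. Hence
$\eta\ln(2+1/\eta)\le C\eta^{1/2}\le C\beta^N$, and the assertion follows from
Theorem \ref{thm:rough}.
\end{proof}

\section{Examples showing optimality}

Here we prove Theorem \ref{thm:opt}. We return to the variable $r$ and restore
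the hats. Fix a smooth even function $\hat\Phi\ge0$, supported in the unit ball,
with $\hat\Phi(0)>0$ and $\int\hat\Phi=1$. Then $\Phi$ is real and even,
$\Phi(0)=1$, and $\Phi(X)\ge\cos1$ for $|X|\le1$. Except in part (ii) we take
$d=1$. We put $\varphi(r)=\Phi(\beta r)\cos r$, so that $\|\hat\varphi\|=1$.
Throughout, $\beta_0$ is sufficiently small.

\subsection{The order of the remainder and its growth in time}

\paragraph{Proof of (i).}
Consider the local system
\[
\partial_\tau u+\varrho^{-1}\partial_ru=0,\qquad
\partial_\tau w-\varrho^{-1}\partial_rw=0,\qquad
\partial_\tau z-\varrho^{-1}\partial_rz=w^2z+u^2w .
\]
Take $h_1=(\varphi,0,\kappa\varphi)$, whose last component is the tail, and
$h_2=(0,\varphi,0)$. The group velocities are $1$ and $-1$. The nonlinearity
vanishes on each single wavepacket solution, so $\|\hat U_l\|\le2$ for all times.
The solution with the data $h_1+h_2$ is global, because the equation for $z$ is
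linear. Along the line $r=-\tau/\varrho$ this equation reads
$\dot z=z+\varphi(2\tau/\varrho)^2$, with $z(0)=\kappa$. Hence
\[
\|\hat D(T)\|\ge\kappa(\ee^T-1)+\int_0^T\ee^{T-s}\varphi(2s/\varrho)^2\dd s .
\]
The assertion follows, since
\[
\int_0^1\varphi(2s/\varrho)^2\dd s\ge
\frac\varrho2\int_0^{1/\beta}\varphi(r)^2\dd r\ge c\eta .
\]

\paragraph{Proof of (ii).}
We write $\partial_\tau z=\ii\varrho^{-1}\Delta z+\ii|z|^2z$ as a local system
for $(z,\bar z)$, with $L=\mathrm{diag}(|k|^2,-|k|^2)$. Fix $k_1\ne k_2$, and let
$z_l(\tau)$ be the linear wave with $z_l(0)=\Phi(\beta r)\ee^{\ii k_l\cdot r}$.
Take $h_l=A\,(z_l(0),\overline{z_l(0)})$. Its two carriers have group velocity
$2k_l$.

If $A_0$ is small, the Picard iterations converge on $[0,1]$ uniformly in
$\varrho$, $\beta$ and complex $A$ with $|A|\le A_0$. Thus $\hat D(1)$ is a
uniformly bounded holomorphic function of $A$. By Theorem \ref{thm:local} its
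norm is at most $C\eta$; when $\eta$ is not small, this follows from boundedness.
Cauchy's estimates give
\begin{equation}\label{cauchy}
\|\hat D(1)-A^3\hat D_3\|\le C|A|^4\eta\qquad\text{for }|A|\le A_0/2,
\end{equation}
where the first component of the cubic coefficient $D_3$ is
\[
Y=\ii\int_0^1\ee^{\ii(1-s)\Delta/\varrho}
\big(2|z_1|^2z_2+2|z_2|^2z_1+z_1^2\bar z_2+z_2^2\bar z_1\big)(s)\dd s .
\]
Of the four products, only the first has a spectrum which meets that of $z_2$.
Therefore
\[
\int Y\,\overline{z_2(1)}\dd r=2\ii\int_0^1\!\!\int|z_1|^2|z_2|^2\dd r\dd s .
\]
On the support of $\hat z_l(0)\ge0$, the phase $k\cdot r-s|k|^2/\varrho$ varies
by at most $C(\beta|r|+s/\eta)$. Hence $|z_l|\ge1/2$ for $|r|\le c/\beta$ and
$0\le s\le c\eta$, and the last integral is at least $c\eta\beta^{-d}$. By
Plancherel's theorem, the modulus of the left side is at most
$C\beta^{-d}\|\hat Y\|$. Thus $\|\hat D_3\|\ge c\eta$. Fixing a small real
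$A\neq0$ in \eqref{cauchy} proves (ii).

\subsection{A smooth symbol with a flat point}

\paragraph{Proof of (iii).}
We use a flat phase, as in the counterexamples for Hilbert transforms along
curves \cite{NW}. Let $\psi(k)=\ee^{-1/k}$ for $k>0$ and $\psi(k)=0$ for $k\le0$,
and put $\omega(k)=k+\psi(k)$. The system for $(u,w,z)$ with
$L=\mathrm{diag}(\omega,0,0)$ and $F=(0,0,uw)$ satisfies Condition \ref{c:reg}
with $S_l=\R^2$. Let $f(k)=\beta^{-1}\hat\Phi(k/\beta)$, and take
$\hat h_1=(\ee^{\ii k/\varrho}f,0,0)$ and $\hat h_2=(0,f,0)$. The group
velocities are $1$ and $0$, and $D=(0,0,z)$. With $a(x)=f(x)f(k-x)\ge0$ we find
\[
\frac{\ii}{\varrho}\,\hat z(k,1)
=\int(\ee^{\ii x/\varrho}-1)\frac{a(x)}{\omega(x)}\dd x
+\int_0^\infty(1-\ee^{-\ii\psi(x)/\varrho})\frac{a(x)}{\omega(x)}\dd x .
\]
The first integral stays bounded as $\varrho\to0$, because $xa(x)/\omega(x)$ is
smooth with compact support. The real part of the second integrand is
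non-negative. By the Riemann--Lebesgue lemma, the lower limit of its integral is
at least $\int_{x_0}^\infty(a/\omega)\dd x$ for every $x_0>0$. This lower limit
is therefore infinite whenever $f(k)>0$. Fatou's lemma gives
$\|\hat z(1)\|/\varrho\to\infty$.

\subsection{Necessity of the logarithm}

Let $\mathsf H$ be the Hilbert transform, with symbol $-\ii\,\mathrm{sign}\,k$,
and let $\Theta=\mathsf H(\Phi^2)$. This function is real and bounded, and
\begin{equation}\label{Theta}
\Theta(X)=\frac{c_*}{X}+O(X^{-2})\quad\text{as }X\to\infty,\qquad
c_*=\frac1\pi\int\Phi^2>0 .
\end{equation}

\paragraph{Proof of (iv).}
Consider the local system
\[
\partial_\tau u+\varrho^{-1}\partial_ru=0,\qquad
\partial_\tau w-\varrho^{-1}\partial_rw=uw,
\]
with $h_1=(\Theta(\beta r),0)$ and $h_2=(0,\varphi(r-2/\varrho))$. Since
$|\hat\Theta|\le\hat\Phi*\hat\Phi$, the function $h_1$ is a wavepacket with
center $0$ and dispersion relation $\omega(k)=k$. Both single wavepacket
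solutions are linear waves. Along the line $r=(2-\tau)/\varrho$, the second
component of $U_1+U_2$ equals $1$. For the full solution on this line,
\eqref{Theta} gives
\[
\ln w|_{\tau=1}=\int_0^1\Theta\big(2(1-s)/\eta\big)\dd s
=\frac{c_*}{2}\,\eta\ln\frac1\eta+O(\eta).
\]
This proves (iv).

\paragraph{Proof of (v).}
Let $\mathsf Q$ be a Fourier multiplier whose symbol is smooth, equals $1$ for
$|k|\le1/8$, and vanishes for $|k|\ge1/4$. Consider the system
\[
\partial_\tau u+\varrho^{-1}\partial_ru=\mathsf Q\big((u-\mathsf Qu)^2\big),
\qquad
\partial_\tau w-\varrho^{-1}\partial_rw=w\,\mathsf H\mathsf Qu,
\]
with $h_1=(\varphi,0)$ and the same $h_2$. For $\beta<1/16$ the first equation
has the exact solution
\[
u=\varphi(y)+\frac\tau2\Phi(\beta y)^2,\qquad y=r-\tau/\varrho .
\]
Hence the $U_l$ are bounded on $[0,1]$, and
$\mathsf H\mathsf Qu=\frac\tau2\Theta(\beta y)$. On the same line as before,
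\[
\ln w|_{\tau=1}=\int_0^1\frac s2\,\Theta\big(2(1-s)/\eta\big)\dd s
=\frac{c_*}{4}\,\eta\ln\frac1\eta+O(\eta).
\]
This proves (v) and completes the proof of Theorem \ref{thm:opt}. \qed

\section{Appendix: Proof of the matrix Stein--Wainger estimate}

The scalar estimate is due to Stein and Wainger \cite{SW}. Parissis \cite{Pa}
found its sharp dependence on the degree, and Folch-Gabayet and Wright \cite{FW}
extended it to rational phases. From \cite{CRW,FW} we take the idea of cutting
the line into regions where the relevant functions behave like monomials. Lemma
\ref{l:mono} is a distortion estimate of a kind familiar for multivalent
functions \cite{Ha}. Step 1 of the proof adapts to an annulus the argument for
Rellich's theorem on Hermitian families \cite[Chapter II]{Ka}. The notation of
this appendix is independent of the preceding sections, and the constants $C$,
$C_2$ and $c_B$ are absolute.

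We use two classical results. By \emph{Bloch's theorem}, the image of a disc of
radius $\rho$ and center $t$ under a holomorphic function $f$ contains a disc of
radius $c_B\rho|f'(t)|$, where $c_B>0$. By \emph{B\'ezout's theorem}, two plane
algebraic curves of degrees $n_1$ and $n_2$ with no common component have at
most $n_1n_2$ common points.

\begin{lemma}\label{l:mono}
There is a constant $C_2\ge4$ with the following property. Let $p\ge1$ be an
integer, and let $g$ be holomorphic and without zeros in the annulus
$0<r<|t|<r'$. Suppose that $g$ is constant or takes each value at no more than
$p$ points. Put $\rho=C_2pr$ and $\rho'=r'/(C_2p)$, and suppose that
$\rho<\rho'$. Then, for $\rho\le|t|\le\rho'$,
\[
g(t)=a\,t^\mu\ee^{h(t)},\qquad
|h(t)|+|th'(t)|\le\varepsilon(t):=
\frac14\Big(\frac{\rho}{|t|}+\frac{|t|}{\rho'}\Big)\le\frac12,
\]
where $a\ne0$, $\mu\in\Z$ and $h$ is holomorphic.
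\end{lemma}

\begin{proof}
We may assume that $g$ is not constant. Let $2r\le|t|\le r'/2$. On the disc of
radius $|t|/2$ about $t$ there is a holomorphic branch of $\ln g$. Its image
contains no disc of radius greater than $\pi p$, since such a disc contains $p+1$
points congruent modulo $2\pi\ii$. By Bloch's theorem, $|tg'(t)/g(t)|\le Cp$.

We expand $tg'/g=\mu+\sum_{j\ne0}G_jt^j$. The constant term $\mu$ is the winding
number of $g$, so it is an integer. Cauchy's estimates on the circles $|t|=2r$
and $|t|=r'/2$ give
\[
\sum_{j\ne0}|G_j||t|^j\le Cp\Big(\frac r{|t|}+\frac{|t|}{r'}\Big)
\qquad\text{for }4r\le|t|\le r'/4 .
\]
It remains to put $h=\sum_{j\ne0}G_jt^j/j$ and to take $C_2$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:SW}]
Let $q=KJ_0$. In the polynomial case put $\zeta=t$ and $w=1$. In the
trigonometric case put $\zeta=\ee^{\ii t}$ and $w=\zeta^K$. The map
$t\mapsto\zeta$ is injective on the unit disc, and $wP(t)=P_1(\zeta)$, where
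$P_1$ is a matrix polynomial of degree at most $2K$.

\emph{Step 1: single-valued eigenvalues.} Let $Q(\zeta,\Lambda)$ be the product
of the distinct irreducible factors of $\det(\Lambda-P_1(\zeta))$, each taken
monic in $\Lambda$. Give $\zeta$ the weight $1$ and $\Lambda$ the weight $2K$.
The determinant, and hence $Q$, has weighted degree at most $2q$. The
discriminant of $Q$ with respect to $\Lambda$ is a non-zero polynomial in
$\zeta$. The roots of $Q$ are $O(|\zeta|^{2K})$ at infinity, so the degree of the
discriminant is at most $2KJ_0^2\le2q^2$.

We cut the annulus $t_-<|t|<t_+$ along the circles centered at $0$ which pass
through zeros of the discriminant. This leaves at most $2q^2+1$ open annuli, and
we fix one of them. On it the distinct eigenvalues $\lambda_j=\Lambda_j/w$ of
$P(t)$ are locally holomorphic. Hence the functions $W_j(s)=\lambda_j(\ee^s)$ are
holomorphic in a vertical strip. Since $P(t)$ is Hermitian for real $t$ of either
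sign, $W_j$ is real where $\operatorname{Im}s=0$ and where
$\operatorname{Im}s=\pi$. Reflection in these two segments gives
\[
W_j(\bar s)=\overline{W_j(s)}=W_j(\bar s+2\pi\ii).
\]
Thus each $\lambda_j$ is single-valued in the annulus.

\emph{Step 2: valence.} Let
$Q_1(\zeta,\Lambda,X)=(Q(\zeta,X)-Q(\zeta,\Lambda))/(X-\Lambda)$, and put
\[
\pi_j(t)=\prod_{i\ne j}\frac{P_1(\zeta)-\Lambda_i}{\Lambda_j-\Lambda_i}
=\frac{Q_1(\zeta,\Lambda_j,P_1(\zeta))}{Q_\Lambda(\zeta,\Lambda_j)} .
\]
For real $t$ this is the orthogonal projection to an eigenspace, and
$\ee^{\ii P}=\sum_j\ee^{\ii\lambda_j}\pi_j$. Fix $j$ and unit vectors
$\xi,\xi'$, and set
\[
\psi=\lambda_j+ct,\qquad g_1=2+\langle\pi_j\xi,\xi'\rangle,\qquad g_2=\psi' .
\]
These functions are holomorphic in the annulus. For real $t$, the function
$\psi$ is real and $1\le|g_1|\le3$. In the polynomial and trigonometric cases
respectively,
\[
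g_2=c-Q_\zeta/Q_\Lambda,\qquad
g_2=c-\ii\zeta^{-K}\big(K\Lambda+\zeta Q_\zeta/Q_\Lambda\big).
\]
So each $g_i$ equals $R_1/R_2$ evaluated at $(\zeta,\Lambda_j)$, where $R_1$ and
$R_2$ are polynomials of total degree at most $2q$ and the denominator does not
vanish. As the annulus is connected, the points $(\zeta,\Lambda_j)$ lie on one
irreducible component of the curve $Q=0$. If $g_i$ is not constant, then no
polynomial $R_1-vR_2$ with $v\in\mathbb C$ vanishes on this whole component. By
B\'ezout's theorem, $g_i$ then takes each value at no more than $p=4q^2$ points.

We cut the annulus further along the circles through the zeros of $g_1$, and
through those of $g_2$ unless $g_2\equiv0$. This leaves at most $8q^2+1$ annuli
$r<|t|<r'$. We shall prove that for each of them the integral over real $t$
satisfies
\begin{equation}\label{piece}
\Big|\int_{r<|t|<r'}\ee^{\ii\psi}(g_1-2)\frac{\dd t}t\Big|\le C\ln(2q).
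\end{equation}
Summation over all the annuli and over $j$ then gives the bound
$Cq^5\ln(2q)\le Cq^6$, which proves the proposition.

\emph{Step 3: removal of the projection.} Define $\rho$, $\rho'$ and
$\varepsilon$ as in Lemma \ref{l:mono}. Since $|g_1-2|\le1$, the part of the
integral outside $\rho<|t|<\rho'$ is at most $4\ln(C_2p)$. For the same reason we
may assume that $\rho'/\rho>3\ee$. By Lemma \ref{l:mono},
$g_1=a_1t^{\mu_1}\ee^{h_1}$. The inequalities $1\le|g_1|\le3$ at $t=\rho$ and
$t=\rho'$ force $\mu_1=0$ and $|a_1|\le C$. Thus $|g_1-a_1|\le C\varepsilon(t)$.
The integral of $\varepsilon(t)/|t|$ over $\rho<|t|<\rho'$ is at most $1$. It
remains to show that
\begin{equation}\label{scalar}
\Big|\int_{\rho<|t|<\rho'}\ee^{\ii\psi(t)}\frac{\dd t}t\Big|\le C .
\end{equation}

\emph{Step 4: the scalar integral.} If $g_2\equiv0$, the integral in
\eqref{scalar} vanishes. Otherwise Lemma \ref{l:mono}, applied to $g_2$, gives
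\[
G(t):=t\psi'(t)=a\,t^\mu\ee^{h(t)},\qquad|h|+|th'|\le1/2,\qquad\mu\in\Z .
\]
Since $\psi$ is single-valued, $G$ has mean zero on every circle centered at
$0$. But $\operatorname{Re}\ee^h>0$, so $\mu\ne0$.

On the part where $|a||t|^\mu\le1$, we pair $t$ with $-t$. Integration of $\psi'$
along a half circle gives $|\psi(t)-\psi(-t)|\le C|a||t|^\mu$. This part
therefore contributes at most $C/|\mu|$.

The part where $|a||t|^\mu\ge1$ consists of at most two intervals. On them we
integrate by parts, using
\[
\frac{\ee^{\ii\psi}}t=\frac{(\ee^{\ii\psi})'}{\ii G},\qquad
\frac1{|G|}\le\frac{C}{|a||t|^\mu},\qquad
\Big|\Big(\frac1G\Big)'\Big|\le\frac{|\mu|+1}{|t|\,|G|}.
\]
The contribution is at most $C+C(|\mu|+1)/|\mu|\le C$. This proves
\eqref{scalar}, and hence \eqref{piece}.
\end{proof}

\section{Notations}

\begin{tabular}{ll}
$\Gamma$, $\|\cdot\|$ & space of wavevectors and the norm in $L^1(\Gamma)$\\
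$E(s)$ & linear propagator, see \eqref{mild}\\
$\omega_n$, $\Pi_n$, $c_m$ & see Condition \ref{c:basic}\\
$\cK_l$, $k_\alpha$, $\omega^\alpha$ & carriers, their centers and dispersion
relations\\
$\delta$, $\gamma$, $e$ & see \eqref{trans}\\
$\kappa$, $f_\alpha$, $r_\alpha$ & tail, components and positions, Definition
\ref{d:wp}\\
$\eta=\varrho/\beta$ & duration of a collision\\
$Z$, $\Psi_l$ & cross terms \eqref{Z} and cutoffs \eqref{cut}\\
$\nu$, $\fc$ & number of side waves and product of the bounds $c_m$\\
$\cN_s$, $\Omega$, $\cJ$ & see \eqref{N}, \eqref{key}, \eqref{J}
\end{tabular}

\begin{thebibliography}{99}

\bibitem{BF1} Babin A. and Figotin A., \textsl{Linear superposition in nonlinear
wave dynamics}, Rev. Math. Phys. 18 (2006), 971--1053; arXiv:math/0509359.

\bibitem{BF2} Babin A. and Figotin A., \textsl{Wavepacket preservation under
nonlinear evolution}, Comm. Math. Phys. 278 (2008), 329--384;
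arXiv:math/0607723.

\bibitem{BF3} Babin A. and Figotin A., \textsl{Nonlinear dynamics of a system of
particle-like wavepackets}, in Instability in Models Connected with Fluid Flows
I, Springer, 2008; arXiv:math/0611656.

\bibitem{CRW} Carbery A., Ricci F. and Wright J., \textsl{Maximal functions and
Hilbert transforms associated to polynomials}, Rev. Mat. Iberoamericana 14
(1998), 117--144.

\bibitem{CF} Carles R. and Fermanian Kammerer C., \textsl{Nonlinear coherent
states and Ehrenfest time for Schr\"odinger equation}, Comm. Math. Phys. 301
(2011), 443--472; arXiv:0912.1939.

\bibitem{CCSU} Chirilus-Bruckner M., Chong C., Schneider G. and Uecker H.,
\textsl{Separation of internal and interaction dynamics for NLS-described wave
packets with different carrier waves}, J. Math. Anal. Appl. 347 (2008),
304--314.

\bibitem{CSU} Chirilus-Bruckner M., Schneider G. and Uecker H., \textsl{On the
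interaction of NLS-described modulating pulses with different carrier waves},
Math. Methods Appl. Sci. 30 (2007), 1965--1978.

\bibitem{FW} Folch-Gabayet M. and Wright J., \textsl{An oscillatory integral
estimate associated to rational phases}, J. Geom. Anal. 13 (2003), 291--299.

\bibitem{Ha} Hayman W. K., \textsl{Multivalent Functions}, 2nd ed., Cambridge
University Press, 1994.

\bibitem{Ka} Kato T., \textsl{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, 1976.

\bibitem{NW} Nagel A. and Wainger S., \textsl{Hilbert transforms associated with
plane curves}, Trans. Amer. Math. Soc. 223 (1976), 235--252.

\bibitem{Pa} Parissis I., \textsl{A sharp bound for the Stein--Wainger
oscillatory integral}, Proc. Amer. Math. Soc. 136 (2008), 963--972;
arXiv:0709.1466.

\bibitem{PW} Pierce R. D. and Wayne C. E., \textsl{On the validity of mean-field
amplitude equations for counterpropagating wavetrains}, Nonlinearity 8 (1995),
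769--779.

\bibitem{SUW} Schneider G., Uecker H. and Wand M., \textsl{Interaction of
modulated pulses in nonlinear oscillator chains}, J. Difference Equ. Appl. 17
(2011), 279--298.

\bibitem{SW} Stein E. M. and Wainger S., \textsl{The estimation of an integral
arising in multiplier transformations}, Studia Math. 35 (1970), 101--104.

\end{thebibliography}
\end{document}
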